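\documentclass[11pt]{article}
\usepackage{times,fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\allowdisplaybreaks

\begin{document}
\title{Online Non-Clairvoyant Non-Preemptive Scheduling\\ to Minimize Weighted Flow-time: Rejection Suffices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the online minimization of weighted flow-time on unrelated machines when an $\eps$-fraction of the total weight may be rejected. Lucarelli et al.\ and Gupta et al.\ showed that rejection removes the need for preemption and for speed augmentation, provided that processing times are revealed on arrival. When they are not revealed, the known constant competitive algorithms use faster machines, preemption and migration together. How much of this can rejection replace?

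We show that it replaces all of it. We give a randomized algorithm for unrelated machines that is \emph{non-clairvoyant} and \emph{non-preemptive}, runs at unit speed, never rejects more than an $\eps$-fraction of the weight, and is $(1/\eps)^{O(1)}$-competitive against the preemptive and migratory optimum. No deterministic algorithm achieves this. The proof rests on a reduction from online flow-time to the makespan of a single batch, which does not depend on the machine model. For clairvoyant algorithms, the reduction shows that rejection alone gives a constant competitive ratio, for all $\ell_k$-norms of flow-time at once, in every scheduling environment that satisfies two elementary conditions.
\end{abstract}

\section{Introduction}

We study jobs that arrive over time at a set of unrelated machines. Job $j$ has a release date $r_j$, a weight $w_j$ and a size $p_j$, and machine $i$ runs it at speed $s_{ij}$. The objective is the total weighted time that jobs spend in the system. Two restrictions on the scheduler are classical. A \emph{non-preemptive} scheduler cannot suspend a job and resume it later. A \emph{non-clairvoyant} scheduler learns $p_j$ only when $j$ completes.

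Each restriction alone rules out a constant competitive ratio, even for unit weights on one machine~\cite{CKZ,MPT}. The two have been overcome by different relaxations. Kalyanasundaram and Pruhs~\cite{KP} showed that slightly faster machines compensate for unknown sizes. Im et al.~\cite{IKMP} carried this over to weighted jobs on unrelated machines, with an algorithm that continually preempts and migrates jobs. Faster machines do not compensate for the lack of preemption~\cite{LTST}. Here the successful relaxation is the rejection model of Choudhury et al.~\cite{CDGK}: the algorithm may discard an $\eps$-fraction of the weight, and the adversary has to serve everything. In this model Lucarelli, Moseley, Thang, Srivastav and Trystram~\cite{LMTST}, and independently Gupta, Kumar and Li~\cite{GKL}, obtained non-preemptive $O(1/\eps^3)$-competitive algorithms at unit speed. Both use the sizes to dispatch, order and reject jobs.

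Lucarelli et al.\ ask how the power of rejection compares with that of the older forms of resource augmentation. Gupta et al.\ note that rejection appears stronger than speed, but that no formal connection is known. We address two concrete forms of this question. Can rejection, like speed, substitute for clairvoyance, and can it do so without preemption? And is its success particular to machine scheduling, or is there a general reason for it?

\subsection{Our Result and Approach}

Call an algorithm \emph{$\eps$-rejecting} if, at every time and for every outcome of its random choices, it has rejected at most an $\eps$-fraction of the weight released so far. As in~\cite{LMTST,GKL}, a running job may be rejected. Our main result answers the first question.

\begin{theorem}\label{thm:main}
For every $0<\eps<1$, there is a randomized, non-clairvoyant, non-preemptive, $\eps$-rejecting algorithm for unrelated machines whose expected weighted flow-time is at most $(2/\eps)^{O(1)}$ times that of an optimal preemptive and migratory schedule of all jobs. It uses no speed augmentation and performs polynomially many arithmetic operations in expectation.
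\end{theorem}

To our knowledge, no constant ratio was known for a non-clairvoyant non-preemptive algorithm even for unit weights on one machine, and even with rejection and speed augmentation combined.

The next theorem answers the second question. The \emph{regular environments} of Section~\ref{sec:def} include unrelated machines with or without preemption, job shops, coflows, broadcast scheduling, and scheduling under arbitrary packing constraints (polytope scheduling).

\begin{theorem}\label{thm:general}
For every regular environment and every $0<\eps<1$, there is a deterministic, clairvoyant, $\eps$-rejecting online algorithm without speed augmentation whose flow-times $F_j$ satisfy
\[
\sum_j w_j\, g(F_j/\kappa)\le \sum_j w_j\, g(F_j^*),\qquad \kappa=O(1/\eps^{12}).
\]
This holds for the flow-times $F^*_j$ of every feasible schedule of all jobs, and for every convex non-decreasing $g:[0,\infty)\to[0,\infty)$ with $g(0)=0$. In particular, one algorithm is $\kappa$-competitive for all the norms $(\sum_j w_jF_j^k)^{1/k}$, $k\ge1$, and for $\max_j F_j$.
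\end{theorem}

Randomization and a polynomial dependence on $1/\eps$ are both necessary in Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:lb}
Consider non-clairvoyant, non-preemptive, $\eps$-rejecting algorithms for unit weights on one machine. A deterministic one with speed $s$ has ratio at least $(1-\eps)n/(1+s)$ on $n$ jobs. A randomized one with unit speed has ratio at least $1/(4\eps)$.
\end{proposition}

We have not optimized the exponents, and they are large: the proof of Theorem~\ref{thm:main} gives $142$. Unlike those of~\cite{LMTST,GKL}, our algorithms do not dispatch jobs immediately. The algorithm of Theorem~\ref{thm:general} solves offline makespan problems exactly, so it need not run in polynomial time.

The proof has two parts. The first is a deterministic reduction to batches. We cut time into windows much shorter than the age of the current backlog and serve the arrivals of each window as one batch. When a window brings little weight, we reject it and give its slot to a piece of the backlog. When many windows bring substantial weight, they pay for rejecting the backlog. Either way the next backlog is much younger, unless some batch took longer than its window. The whole cost can therefore be charged to these \emph{overruns}. This already proves Theorem~\ref{thm:general}.

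The second part serves a batch without knowing the sizes. A batch released over a period $\theta$ must take time $(1+\delta)\theta$ for a very small $\delta$, plus a multiple of its average flow-time in the optimum. A constant factor on $\theta$ would be useless, as the delays would compound. We run a small random sample of the batch for a short time, and we are prepared to reject all of it. We then simulate a price-based dispatching rule on the truncated sizes that were observed. Every other job is dispatched according to the prices at a random moment of this simulation. This is possible because the cheapest machine for a job depends on its speeds and its weight, but not on its size. If too much weight is being lost, we switch to a slower procedure that always respects the budget.

\subsection{Related Works}

Without augmentation, weighted flow-time has no constant competitive algorithm even on one machine with preemption and known sizes. Bansal and Chan~\cite{BC} proved this for deterministic algorithms and Lindermayr~\cite{Lin} for randomized ones. With speed $1+\eps$, constant ratios on unrelated machines are due to Chadha et al.~\cite{CGKM} and Anand et al.~\cite{AGK}. For unknown sizes, the algorithm of Im et al.~\cite{IKMP} is $(1+\eps)$-speed $O(1/\eps^2)$-competitive, and J\"ager et al.~\cite{JLZ} recently showed that Proportional Fairness is $(2+\eps)$-speed $O(1/\eps)$-competitive. All these algorithms preempt. For polytope scheduling, the constant-speed guarantees of~\cite{IKM,CIP,JLZ} need structural assumptions on the polytope.

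The rejection model was first applied to load balancing, maximum flow-time and $\ell_k$-norms under restricted assignment~\cite{CDGK,CDK}. For non-preemptive total flow-time, rejection was combined with speed in~\cite{LTST}. It was then used alone, for unit weights in~\cite{SPAA} and for general weights in~\cite{LMTST,GKL}. Maximum weighted flow-time on related machines is treated in~\cite{FST}. All of this work is clairvoyant and specific to its machine model.

Several of our ingredients have known origins. Batching reduces online to offline scheduling for makespan~\cite{SWW} and for completion times~\cite{HSSW}. Our preempt rule is that of~\cite{LTST,LMTST,GKL}, applied to a whole queue. Choosing a machine from weights and speeds alone is the idea behind~\cite{IKMP}. Exponential prices for load balancing go back to Aspnes et al.~\cite{AAFPW}, and learning prices from random samples to~\cite{DH,DJSW}. Using a random state of an online algorithm on unseen data is the online-to-batch conversion of learning theory~\cite{CCG}.

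\section{Definitions and Notations}

\subsection{Problem definition}\label{sec:def}

There are finitely many machines and jobs. Job $j$ has $w_j>0$, $p_j>0$ and speeds $s_{ij}\ge0$, not all zero. It needs time $p_{ij}=p_j/s_{ij}$ on machine $i$. Minima over machines range over those with $s_{ij}>0$. At time $r_j$ the algorithm learns $w_j$ and the speeds of $j$, but not $p_j$. This is the non-clairvoyant model of~\cite{IKMP}. Every instance of~\cite{LMTST} can be presented in it, with $p_j=1$ and $s_{ij}=1/p_{ij}$.

A started job occupies its machine until it completes or is rejected, and a rejected job never returns. The flow-time $F_j$ is the time from $r_j$ until $j$ completes or is rejected. The cost of the algorithm is $\sum_j w_jF_j$ over \emph{all} jobs. The instance is fixed in advance. We also fix a schedule $\mathcal S^*$ that completes every job, with flow-times $F_j^*$. It may preempt and migrate, but it runs a job on at most one machine at a time.

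Theorem~\ref{thm:general} allows an arbitrary notion of feasible schedule, with all data of a job revealed at its release. We call such an environment \emph{regular} if the following hold.
\begin{enumerate}
\item The system is idle whenever every started job has been completed or rejected. From an idle system, a finite set $B$ of released jobs has a shortest schedule, whose length $\mathrm{mk}(B)$ does not depend on the starting time.
\item If the jobs of $B$ are released at or after time $a$, and some feasible schedule (possibly containing other jobs) completes them by time $b$, then $\mathrm{mk}(B)\le b-a$.
\end{enumerate}
In each example listed above, the second condition follows by deleting the other jobs and shifting the part of the schedule that lies in $[a,b]$.

\subsection{Notations}

\begin{itemize}
\item $w(S)$ is the total weight of a set $S$ of jobs, and $x^+=\max\{x,0\}$.
\item A \emph{batch} $(B,\theta)$ is a non-empty set $B$ of jobs whose release dates lie in an interval of length $\theta\ge 0$.
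\item When a batch is fixed, $n=|B|$, $W=w(B)$ and $\bar F=\frac1W\sum_{j\in B}w_jF_j^*$. We write $w\{\cdots\}$ for the weight of the jobs of $B$ that satisfy a condition.
\item The \emph{$\eps$-quantile} of values $(x_j)_{j\in S}$ is the least $x\ge0$ such that the jobs with $x_j>x$ weigh at most $\eps w(S)$. If it is positive, then the jobs with $x_j\ge x$ weigh more than $\eps w(S)$.
\item To \emph{run a job alone} is to run it to completion on its fastest machine while all other jobs wait. This takes time $\min_ip_{ij}\le F_j^*$ and reveals $p_j$.
\end{itemize}

\subsection{Linear Programming Bound}

We use the following form of weak duality, in which $\beta_i$ is a price per unit of time on machine $i$.

\begin{lemma}\label{lem:dual}
For every batch $(B,\theta)$, all prices $\beta_i\ge0$ and all $c,f\ge0$,
\[
\sum_{j\in B:\,F_j^*\le f}\ \min_i\, p_{ij}(\beta_i+cw_j)\ \le\ (\theta+f)\sum_i\beta_i+cW\bar F .
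\]
\end{lemma}
\begin{proof}
Let $x_{ij}$ be the time that $\mathcal S^*$ gives to $j$ on machine $i$. Since $\sum_i x_{ij}/p_{ij}=1$, the term of $j$ is at most $\sum_ix_{ij}(\beta_i+cw_j)$. We have $\sum_ix_{ij}\le F_j^*$. The jobs in the sum are all processed within one interval of length $\theta+f$, so for each $i$ their values $x_{ij}$ add up to at most $\theta+f$.
\end{proof}

\section{The Algorithm}

We assume that $1/\eps$ is an integer and at least $2$, and we describe a $13\eps$-rejecting algorithm. Rescaling $\eps$ then gives the theorems. Set
\[
L=2/\eps^3,\qquad N=2L/\eps^2=4/\eps^5 .
\]
Sections~\ref{sec:sched} and~\ref{sec:rej} form the batches and use only weights and release dates. Sections~\ref{sec:disp} and~\ref{sec:prices} serve one batch on unrelated machines. Ties are broken in a fixed order.

\subsection{Scheduling policy}\label{sec:sched}

The algorithm works in \emph{stages}. The first stage begins at the first release date. Each later stage begins when its predecessor ends or, if the system is then empty, at the next release date.

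Consider a stage that begins at time $t$. Its \emph{backlog} $A$ consists of the jobs released by time $t$ that are still in the system. None of them will have been started. Let $U=w(A)$, let $\tau$ be the $\eps$-quantile of the ages $(t-r_j)_{j\in A}$, and let $\theta=\tau/L$. Cutting $[t-\tau,t]$ into $L$ intervals of length $\theta$ partitions the backlog jobs of age at most $\tau$ into $L$ \emph{pieces}. If $\tau=0$, the first piece is $A$ and the others are empty. A set of jobs is \emph{light} if it weighs at most $\eps U/L$.

The stage has a first-in first-out queue of batches, which is initially empty and \emph{open}. While the queue is open, step $k=1,2,\dots$ takes place at time $t+k\theta$. It considers the \emph{window} $J_k$ of jobs released in $(t+(k-1)\theta,\,t+k\theta]$.
\begin{itemize}
\item If $J_k$ is not light, append $(J_k,\theta)$ to the queue.
\item If $J_k$ is light, \emph{take} the next piece of the backlog. Append it, with the same $\theta$, unless it is light too. When the $L$-th piece has been taken, close the queue.
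\end{itemize}
If $\theta=0$, the windows are empty and $L$ steps take place at time $t$.

The batches are served one at a time, each as early as possible, by a \emph{batch procedure}. This procedure has all machines at its disposal, and it completes or rejects every job of its batch. The stage ends when the queue is closed and all its jobs have left the system. The jobs released after the last step (after $t$, if there was no step) form the next backlog.

\subsection{Rejection policies}\label{sec:rej}

Let $R(x)$ be the weight released in $(t,x]$. A stage applies four rules.
\begin{enumerate}
\item \textbf{Age rule.} At time $t$, reject the backlog jobs of age greater than $\tau$.
\item \textbf{Light rule.} At each step, reject the window if it is light. Reject the piece that is taken if it is light.
\item \textbf{Backlog rule.} At the first time $x$ with $R(x)>U/\eps$, close the queue and reject the pieces not yet taken. A step due at time $x$ does not take place.
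\item \textbf{Preempt rule.} At the first time $x$ with $R(x)>U/\eps^2$, reject all unfinished jobs of the appended batches, including those that are running. This ends the stage.
\end{enumerate}
Every stage disposes of its whole backlog. Hence the backlogs are disjoint and there are finitely many stages.

The \emph{overrun} of a started batch $(B,\theta)$ is $X_B=(\text{time spent on }B-\theta)^+$. For a stage, let $X$ be the sum of its overruns, $t'$ the time of its last step ($t'=t$ if there is none), and $t''$ the time at which it ends.

\begin{lemma}\label{lem:stage}
Every stage has the following properties.
\begin{description}
\item[(Property 1)] It has at most $N$ steps, and its batches weigh at most $2U/\eps$ in total.
\item[(Property 2)] $t''\le t'+\theta+X$.
\item[(Property 3)] If the next stage has parameters $U_+$ and $\tau_+>0$, then $\tau_+\le\tau/L+X$ and $U_+\le U/\eps^3$.
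\end{description}
\end{lemma}
\begin{proof}
By the backlog rule, $R(t')\le U/\eps$. So at most $L/\eps^2$ windows are not light. At most $L$ windows are light, and the batches weigh at most $U+U/\eps$. This gives Property~1.

Each step appends at most one batch. By induction, work on a batch appended at step $k$ is over by time $t+(k+1)\theta$ plus the overruns of this batch and the earlier ones. The queue closes by time $t'+\theta$, since otherwise there would be another step. This gives Property~2.

If $\tau_+>0$, the jobs of the next backlog of age at least $\tau_+$ weigh more than $\eps U_+$. Their age is positive, so the next stage begins at $t''$ and they were released in $(t',t'')$. Hence $\tau_+\le t''-t'\le\theta+X$. The preempt rule was not applied before $t''$, so these jobs weigh at most $U/\eps^2$. This gives Property~3.
\end{proof}

\begin{lemma}\label{lem:rej1}
At any time, the four rules have rejected at most a $6\eps$-fraction of the released weight.
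\end{lemma}
\begin{proof}
In a stage, the age rule rejects weight at most $\eps U$ and the light rule at most $2L\cdot\eps U/L=2\eps U$. The backlog rule rejects at most $U<\eps R(x)$, and the preempt rule at most $2U/\eps<2\eps R(x)$. Each job belongs to at most one backlog and counts towards $R$ in at most one stage.
\end{proof}

\subsection{Dispatching policy}\label{sec:disp}

The batch procedure, \textsc{Serve}, calls two subroutines, \textsc{Safe} and \textsc{Fast}. It has a parameter $\delta\in(0,1]$, which is fixed in Section~\ref{sec:proofmain}. We set $\gamma=\eps^5\delta$, so $\gamma\le 1/32$. Whenever a job is run with a time limit, it is rejected if it has not completed within the limit.

\paragraph{Shares.} Both subroutines start from a greedy assignment of a batch $B$, with a parameter $q\in(0,1]$. Go through the jobs in a fixed order. Give $j$ the \emph{home machine} $\mu(j)$ that minimizes $(qW_i^{<j}+w_j)/s_{ij}$, where $W_i^{<j}$ is the weight of the earlier jobs with home $i$. Let $W_i$ be the final weight with home $i$, and define
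\[
b_j=\min\Bigl\{1,\frac{w_j}{qW_{\mu(j)}}\Bigr\},\qquad T_j=\frac{p_{\mu(j)j}}{b_j}.
\]
The \emph{shares} $b_j$ are known to the algorithm, while $T_j$ is known only once $p_j$ is. For every machine $i$,
\begin{equation}\label{eq:shares}
\sum_{j:\,\mu(j)=i}b_j\le 1/q .
\end{equation}

\paragraph{Procedure \textsc{Safe}.} The input is a batch $(B,\theta)$ and a set $S\subseteq B$ of jobs not yet started. Jobs are removed from $S$ when they leave the system, and the procedure stops when $S$ is empty. Compute the shares of the whole of $B$ with $q=1$. Level $k=1,2,\dots$ uses $\eps_k=\eps/2^k$ and $K_k=40/\eps_k$.
\begin{enumerate}
\item Run alone every job of $S$ with $w_j>\eps_kW$.
\item Make $K_k$ independent draws. Each returns $j\in S$ with probability $w_j/W$ and is blank otherwise. Run the drawn jobs alone, once each. The value of a draw is $T_j$ if it returns $j$, and $0$ if it is blank. Let $\widehat T$ be the fourth largest of the $K_k$ values.
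\item Split $S$ greedily into at most $2/\eps_k$ groups of weight at most $2\eps_kW$, and serve the groups in turn. In a group, each machine $i$ runs the jobs with $\mu(j)=i$ one after another, with limits $b_j\widehat T$. If after some group this level has rejected weight more than $\eps_kW$, move to level $k+1$.
\end{enumerate}
The number of levels is bounded, because step 1 empties $S$ when $k$ is large enough.

\paragraph{Procedure \textsc{Fast}.} The input is a batch $(B,\theta)$ with $\theta>0$. Choose the unit of time so that $\theta=1$, and compute the shares of $B$ with $q=\gamma^5$.
\begin{enumerate}
\item \emph{Probing.} Make independent draws $Z_1,\dots,Z_n$. Each returns any given job of $B$ with probability $q/n$ and is blank with probability $1-q$. A job $j$ is \emph{eligible in round $u$} if the shares $b_{Z_v}$, over all $v<u$ with $\mu(Z_v)=\mu(j)$, add up to at most $1/\gamma$. A job is \emph{probed} if it is drawn in a round in which it is eligible. Each machine $i$ runs the probed jobs with $\mu(j)=i$, once each, with limits $2\gamma^2b_j$. The probe of $j$ reveals $\min\{p_j,\hat p_j\}$, where $\hat p_j=2\gamma^2b_js_{\mu(j)j}$.
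\item \emph{Planning.} Compute $n$ plans as in Section~\ref{sec:prices}. Plan $u$ gives every $j\in B$ a machine $i_u(j)$ and a limit $d_u(j)$.
\item \emph{Execution.} Every job $j$ picks $u_j\in\{1,\dots,n\}$ uniformly and independently. If $j$ was not probed, it goes to machine $i_{u_j}(j)$ with limit $d_{u_j}(j)$. Each machine runs its jobs in non-increasing order of $u_j$. All jobs that are unfinished after $1+6\gamma$ time units of this step are rejected.
\end{enumerate}
The shares probed on one machine add up to at most $1/\gamma+1$, so probing takes time at most $2\gamma^2(1/\gamma+1)\le3\gamma$. Thus \textsc{Fast} always ends within time $(1+9\gamma)\theta$.

\paragraph{Procedure \textsc{Serve}.} The input is a batch $(B,\theta)$. If $\theta=0$, call \textsc{Safe} with $S=B$. Otherwise proceed as follows.
\begin{enumerate}
\item Run alone every job with $w_j>\eps W$.
\item Sort the other jobs by release date and cut them into consecutive groups, ending a group as soon as its weight reaches $\eps W$. Reject the jobs left over at the end. For a group $G$, let $\theta_G=\max_{j\in G}r_j-\min_{j\in G}r_j+\eps\delta\theta$.
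\item Call \textsc{Fast} on the batches $(G,\theta_G)$ in turn. If after some call these calls have rejected weight more than $\eps W$ in total, stop and call \textsc{Safe} on $(B,\theta)$, with $S$ the union of the remaining groups.
\end{enumerate}

\begin{lemma}\label{lem:rej2}
\textsc{Serve} always rejects weight at most $7\eps W$.
\end{lemma}
\begin{proof}
The leftover jobs weigh less than $\eps W$. A group weighs at most $2\eps W$, so the calls to \textsc{Fast} reject at most $3\eps W$. In the same way, level $k$ of \textsc{Safe} rejects at most $3\eps_kW$, and $\sum_k\eps_k\le\eps$.
\end{proof}

\subsection{Dual variables}\label{sec:prices}

The plans of \textsc{Fast} come from prices $\beta_i^u$, which are computed after the probes have ended. Recall that $\theta=1$ here. Set
\[
c=2/\gamma^9,\qquad \eta=2/\gamma^2,\qquad \rho=1+\eta(1+\gamma)/n,\qquad \beta_i^1=0 .
\]
In round $u=1,\dots,n$, let $i_u(j)$ be the machine that minimizes $(\beta_i^u+cw_j)/s_{ij}$. With $i=i_u(j)$, let
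\[
d_u(j)=\min\Bigl\{\frac{\hat p_j}{s_{ij}},\ \frac{w_j}{\gamma(\beta_i^u+cw_j)}\Bigr\}
\]
if $j$ is eligible in round $u$, and $d_u(j)=0$ otherwise. Under plan $u$, job $j$ occupies its machine for time $\ell_u(j)=\min\{p_{ij},d_u(j)\}$. Note that
\begin{equation}\label{eq:sigma}
\ell_u(j)\le\sigma:=1/(\gamma c)=\gamma^8/2 .
\end{equation}
Let $\xi_i^u=\ell_u(Z_u)/q$ if $Z_u$ is a job with $i_u(Z_u)=i$, and $\xi_i^u=0$ otherwise. The prices are updated by
\begin{equation}\label{eq:update}
\beta_i^{u+1}=\beta_i^u\,\frac{1+\eta\xi_i^u}{\rho}+a_i^u,\qquad\text{where}\quad a_i^u=\frac1n\sum_{j:\,i_u(j)=i}w_j .
\end{equation}
The algorithm can carry out this update. If $j=Z_u$ is not eligible in round $u$, then $\ell_u(j)=0$. If it is eligible, then it was probed, and $\ell_u(j)$ depends on $p_j$ only through $\min\{p_j,\hat p_j\}$.

The analysis also uses three quantities that the algorithm does not know:
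\[
\alpha_j^u=\min_i\,p_{ij}(\beta_i^u+cw_j),\qquad
\lambda_i^u=\frac1n\sum_{j:\,i_u(j)=i}\ell_u(j),\qquad
\Lambda_i^u=\sum_{v>u}\lambda_i^v .
\]
The minimum in $\alpha_j^u$ is attained at $i_u(j)$. Given the draws, $\Lambda_i^u$ bounds the expected work placed on machine $i$ by the jobs that pick a plan later than $u$.

\section{Analysis}

Lemma~\ref{lem:reduction} charges the cost of the algorithm to the overruns. It holds for any batch procedure and any outcome of the random choices. Lemmas~\ref{lem:shares}--\ref{lem:fast} analyze the two subroutines, and Lemma~\ref{lem:overrun} bounds the expected overrun of \textsc{Serve}. Sums over $B$ range over all batches started from the queues. These batches are disjoint, and $\theta_B$ is the value of $\theta$ in the stage of $B$.

\begin{lemma}\label{lem:reduction}
For every convex non-decreasing $g:[0,\infty)\to[0,\infty)$ with $g(0)=0$,
\begin{equation}\label{eq:red1}
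\sum_jw_j\,g(F_j)\le\sum_Bw(B)\,g\bigl(32\,\eps^{-11}X_B\bigr).
\end{equation}
Moreover,
\begin{equation}\label{eq:red2}
\sum_Bw(B)\,\theta_B\le N\sum_Bw(B)\,X_B .
\end{equation}
\end{lemma}
\begin{proof}
We repeatedly use that $g(\sum_h\pi_hx_h)\le\sum_h\pi_hg(x_h)$ when $\pi_h\ge0$ and $\sum_h\pi_h\le1$. Index the stages by $e$, and let $\Phi=\sum_Bw(B)g(2NX_B)$.

Stage $e$ has at most $N$ batches, each of weight more than $\eps U_e/L$. Therefore
\begin{equation}\label{eq:X}
\sum_eU_e\,g(2X_e)\le\sum_e\frac{U_e}{N}\sum_{B\text{ in stage }e}g(2NX_B)\le\frac{L}{\eps N}\,\Phi=\frac\eps2\,\Phi .
\end{equation}
By Property~3, or trivially if $\tau_{e+1}=0$,
\[
U_{e+1}\,g(\tau_{e+1})\le\frac{U_e}{\eps^3}\Bigl(\frac{g(\tau_e)}L+\frac{g(2X_e)}2\Bigr)=\frac12U_e\,g(\tau_e)+\frac1{2\eps^3}U_e\,g(2X_e).
\]
The first stage has $\tau_1=0$. Summing over $e$ and using \eqref{eq:X} gives
\begin{equation}\label{eq:tau}
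\sum_eU_e\,g(\tau_e)\le\frac{\Phi}{2\eps^2}.
\end{equation}
By Property~1, $\sum_Bw(B)\theta_B\le\sum_e(2U_e/\eps)(\tau_e/L)=\eps^2\sum_eU_e\tau_e$. So \eqref{eq:tau} with $g(x)=x$ proves \eqref{eq:red2}.

For \eqref{eq:red1}, charge each job to the stage in which it leaves, except that jobs rejected by the age rule are charged to the preceding stage. The latter have positive age, so they were released strictly before that stage ended. A job charged to a stage thus belongs to its backlog or was released in $(t,t']\cup(t,t'')$. The charged weight is at most $U+U/\eps^2\le2U/\eps^2$. Every charged job was released at or after $t-\tau$ and leaves by $t''$. By Properties~1 and~2,
\[
F_j\le\tau+(N+1)\theta+X\le3\tau/\eps^2+X .
\]
With $K=4/\eps^6$, inequalities \eqref{eq:X} and \eqref{eq:tau} yield
\[
\sum_jw_j\,g(F_j/K)\le\sum_e\frac{2U_e}{\eps^2}\Bigl(\frac{3\,g(\tau_e)}{\eps^2K}+\frac{g(2X_e)}{2K}\Bigr)\le\frac{\Phi}{K}\Bigl(\frac3{\eps^6}+\frac1{2\eps}\Bigr)\le\Phi .
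\]
Apply this to the function $x\mapsto g(Kx)$, and note that $2NK=32\eps^{-11}$.
\end{proof}

We turn to a single batch $(B,\theta)$ on unrelated machines.

\begin{lemma}\label{lem:shares}
For the shares with parameter $q$ and every $z\in(0,1]$, we have $w\{T_j>(q\theta+\bar F)/z^3\}\le4zW$.
\end{lemma}
\begin{proof}
Let $H=q\theta+\bar F$ and $f=\bar F/z$. The jobs with $F_j^*>f$ weigh at most $zW$. The jobs with $W^{<j}_{\mu(j)}+w_j<zW_{\mu(j)}$ form a prefix on each machine, so they also weigh at most $zW$. Let $B'$ consist of all other jobs. For $j\in B'$,
\[
qW_{\mu(j)}^{<j}+w_j\ge z\max\{w_j,\,qW_{\mu(j)}\}=zw_j/b_j .
\]
The greedy choice of $\mu(j)$ then gives
\[
zw_jT_j\le p_{\mu(j)j}\bigl(qW_{\mu(j)}^{<j}+w_j\bigr)\le\min_i\,p_{ij}(qW_i+w_j).
\]
By Lemma~\ref{lem:dual} with $\beta_i=qW_i$ and $c=1$, we get $z\sum_{j\in B'}w_jT_j\le(\theta+f)qW+W\bar F\le2HW/z$. Hence the jobs of $B'$ with $T_j>H/z^3$ weigh at most $2zW$.
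\end{proof}

\begin{lemma}\label{lem:safe}
For every $S\subseteq B$, the expected duration of \textsc{Safe} is $O\bigl((\theta+\bar F)/\eps^4\bigr)$.
\end{lemma}
\begin{proof}
Let $H=\theta+\bar F$, and condition on the history up to the start of level $k$. Step~1 takes time at most $\sum_{j:w_j>\eps_kW}F_j^*\le\bar F/\eps_k$. Step~2 takes expected time at most $K_k\bar F$.

By Lemma~\ref{lem:shares}, for $x\ge H$ the value of a draw exceeds $x$ with probability at most $4(H/x)^{1/3}$. Put $x_0=(4K_k)^3H$. A union bound over sets of four draws gives $\Pr[\widehat T>x]\le(x_0/x)^{4/3}$ for $x\ge x_0$. Hence $\E[\widehat T]\le4x_0$. By \eqref{eq:shares}, each group of step~3 takes time at most $\widehat T$. So the expected duration of the level is $O(H/\eps_k^4)=O(16^kH/\eps^4)$.

We next bound the probability of moving to level $k+1$. Take $S$ as it is when the draws are made. Let $x\ge0$ be least such that the jobs of $S$ with $T_j>x$ weigh at most $\eps_kW$. Only jobs with $T_j>\widehat T$ are rejected, so moving on requires $\widehat T<x$. We may therefore assume that $x>0$. Then the jobs of $S$ with $T_j\ge x$ weigh more than $\eps_kW$, and the number of draws with value at least $x$ is binomial with mean $\nu>40$. If $\widehat T<x$, this number is at most $3$. By Chebyshev's inequality, that has probability at most $\nu/(\nu-3)^2<1/32$.

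The expected duration is thus at most $\sum_{k\ge1}32^{-(k-1)}\,O(16^kH/\eps^4)=O(H/\eps^4)$.
\end{proof}

The next lemma is the core of the analysis of \textsc{Fast}. The prices are updated from the sample only, yet they control the load that the whole batch places on the machines. We bound the weight of the jobs that meet an overloaded machine, and never take a union bound over machines. For this reason the number of machines does not appear.

\begin{lemma}\label{lem:prices}
Suppose that \textsc{Fast} is called on a batch with $\theta=1$ and $\bar F\le\gamma^{12}$. Then
\begin{enumerate}
\item[(a)] $\E\bigl[w\{\alpha_j^u>w_j/\gamma\}\bigr]\le3\gamma W$ for every round $u$;
\item[(b)] $\E\bigl[\sum_{i,u}a_i^u\,\one\{\Lambda_i^u>1+4\gamma\}\bigr]\le\gamma W$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\E_u$ denote expectation given $Z_1,\dots,Z_{u-1}$. These draws determine $\beta^u$, plan $u$, $a^u$ and $\lambda^u$. Each job is drawn with probability $q/n$, so $\E_u[\xi_i^u]=\lambda_i^u$. Also $\sum_ia_i^u=W/n$.

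\emph{The prices stay small.} Let $Y^u=\sum_i\beta_i^u$. The jobs with $F_j^*>\gamma$ weigh at most $W\bar F/\gamma$. Applying Lemma~\ref{lem:dual} with $f=\gamma$ to the other jobs gives
\begin{equation}\label{eq:pay}
\sum_{j\in B}\min\{\alpha_j^u,\,w_j/\gamma\}\le(1+\gamma)Y^u+(c+\gamma^{-2})W\bar F\le(1+\gamma)Y^u+W/\eta ,
\end{equation}
because $(c+\gamma^{-2})\gamma^{12}\le3\gamma^3\le\gamma^2/2$. By the definition of $\ell_u$, we have $\beta^u_{i_u(j)}\ell_u(j)\le\min\{\alpha_j^u,w_j/\gamma\}$. So $n\sum_i\beta_i^u\lambda_i^u$ is at most the right-hand side of \eqref{eq:pay}. By \eqref{eq:update} and the choice of $\rho$,
\[
\E_u[Y^{u+1}]\le\frac1\rho\Bigl(Y^u+\frac\eta n\bigl((1+\gamma)Y^u+W/\eta\bigr)\Bigr)+\frac Wn\le Y^u+\frac{2W}n .
\]
Thus $\E[Y^u]\le2W$ for all $u\le n+1$. The left-hand side of \eqref{eq:pay} therefore has expectation at most $3W$, which proves (a).

\emph{Small prices bound the sampled load.} Let $P_i^u=\prod_{v>u}(1+\eta\xi_i^v)$. Unrolling \eqref{eq:update} gives $\beta_i^{n+1}=\sum_ua_i^uP_i^u\rho^{-(n-u)}$. Since $\rho^n\le e^{\eta(1+\gamma)}$,
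\begin{equation}\label{eq:P}
\E\Bigl[\sum_{i,u}a_i^uP_i^u\Bigr]\le2We^{\eta(1+\gamma)} .
\end{equation}

\emph{The sampled load bounds the true load.} By \eqref{eq:sigma}, $0\le\eta\xi_i^v\le\eta\sigma/q=\gamma$. For $0\le x\le\gamma$ we have $1/(1+x)\le1-x/(1+\gamma)$. With $\eta'=\eta/(1+\gamma)$, this gives
\[
\E_v\Bigl[\frac{e^{\eta'\lambda_i^v}}{1+\eta\xi_i^v}\Bigr]\le e^{\eta'\lambda_i^v}(1-\eta'\lambda_i^v)\le1 .
\]
Apply this for $v=n,n-1,\dots,u+1$ in turn. As $a_i^u$ is determined by earlier draws, we obtain
\begin{equation}\label{eq:Q}
\E\Bigl[\sum_{i,u}a_i^u\,\frac{e^{\eta'\Lambda_i^u}}{P_i^u}\Bigr]\le\E\Bigl[\sum_{i,u}a_i^u\Bigr]=W .
\end{equation}
By \eqref{eq:P}, \eqref{eq:Q} and the Cauchy--Schwarz inequality,
\[
\E\Bigl[\sum_{i,u}a_i^u\,e^{\eta'\Lambda_i^u/2}\Bigr]\le\sqrt2\,We^{\eta(1+\gamma)/2}.
\]
Finally, $\eta'(1+4\gamma)-\eta(1+\gamma)=\eta(2\gamma-\gamma^2)/(1+\gamma)\ge\eta\gamma=2/\gamma$. So the expectation in (b) is at most $\sqrt2\,We^{-1/\gamma}\le\gamma W$.
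\end{proof}

\begin{lemma}\label{lem:fast}
If $\bar F\le\gamma^{12}\theta$, then the expected weight rejected by \textsc{Fast} is at most $11\gamma W$.
\end{lemma}
\begin{proof}
Let $\theta=1$. For a job $j$, write $u=u_j$ and $i=i_u(j)$. In the execution step, $j$ waits for time at most
\[
D_j=\sum_{h\in B\setminus\{j\}}\ell_{u_h}(h)\,\one\{u_h\ge u,\ i_{u_h}(h)=i\}.
\]
This sum includes the probed jobs, which only makes it larger. We bound the expected weight of the jobs to which each of six events happens.
\begin{enumerate}
\item \emph{Job $j$ is drawn.} This has probability at most $q\le\gamma$, so it contributes at most $\gamma W$.
\item \emph{$p_j>\hat p_j$, that is, $T_j>2\gamma^2$.} Since $(q+\bar F)/\gamma^3\le2\gamma^2$, this contributes at most $4\gamma W$ by Lemma~\ref{lem:shares}.
\item \emph{Job $j$ is not eligible in round $u$.} By \eqref{eq:shares}, the shares of all draws with home $\mu(j)$ have expected sum at most $1$. By Markov's inequality, this event contributes at most $\gamma W$.
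\item \emph{$\alpha_j^u>w_j/\gamma$.} Since $u_j$ is independent of the draws, this contributes at most $3\gamma W$ by Lemma~\ref{lem:prices}(a).
\item \emph{$\Lambda_i^u>1+4\gamma$.} By the definition of $a_i^u$, the contribution is exactly the expectation in Lemma~\ref{lem:prices}(b), which is at most $\gamma W$.
\item \emph{$\Lambda_i^u\le1+4\gamma$ but $D_j>1+5\gamma+\sigma$.} Condition on the draws and on $u_j$, with $\Lambda_i^u\le1+4\gamma$. Then $D_j$ is a sum of independent variables in $[0,\sigma]$. Its mean is at most $\Lambda_i^u+\lambda_i^u\le1+4\gamma+\sigma\le2$, so its variance is at most $2\sigma$. By Chebyshev's inequality the event has probability at most $2\sigma/\gamma^2\le\gamma$, and it contributes at most $\gamma W$.
\end{enumerate}
If none of these events happens, then $j$ is not probed, $p_{ij}\le d_u(j)$, and $j$ finishes within time $1+5\gamma+2\sigma\le1+6\gamma$ of the execution step. So $j$ is not rejected.
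\end{proof}

\begin{lemma}\label{lem:overrun}
There is an absolute constant $C\ge1$ such that, for every batch $(B,\theta)$, the overrun of \textsc{Serve} satisfies
\[
\E[X_B]\le C\bigl(\delta\theta+\eps^{-66}\delta^{-13}\bar F\bigr).
\]
\end{lemma}
\begin{proof}
An interruption by the preempt rule can only lower $X_B$, so we ignore it. Step~1 takes time at most $\bar F/\eps$. There are at most $1/\eps$ groups, and they are consecutive in release order, so $\sum_G\theta_G\le(1+\delta)\theta$. The calls to \textsc{Fast} therefore take time at most $(1+9\gamma)(1+\delta)\theta\le(1+2\delta)\theta$. Let $\pi$ be the probability that \textsc{Safe} is called. By Lemma~\ref{lem:safe},
\begin{equation}\label{eq:over}
\E[X_B]\le\bar F/\eps+2\delta\theta+\pi\cdot O\bigl((\theta+\bar F)/\eps^4\bigr).
\end{equation}

\noindent\textbf{Case 1:} $\bar F\le\eps^2\delta\gamma^{12}\theta$. Every group $G$ weighs at least $\eps W$. So the weighted average of $F_j^*$ over $G$ is at most $\bar F/\eps\le\gamma^{12}\theta_G$, and Lemma~\ref{lem:fast} applies to each call. Together the calls reject expected weight at most $11\gamma W$. By Markov's inequality, $\pi\le11\gamma/\eps=11\eps^4\delta$. Then \eqref{eq:over} is $O(\delta\theta+\bar F/\eps)$.

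\noindent\textbf{Case 2:} $\bar F>\eps^2\delta\gamma^{12}\theta$, which includes $\theta=0$. Then $\theta<\eps^{-62}\delta^{-13}\bar F$, and \eqref{eq:over} is $O(\eps^{-66}\delta^{-13}\bar F)$ even with $\pi=1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proofmain}

\begin{proof}
Use \textsc{Serve} as the batch procedure, with $\delta=1/(2CN)=\Theta(\eps^5)$. Each job is started at most once and then runs until it completes or is rejected. The algorithm learns about sizes only from these runs. It is $13\eps$-rejecting by Lemmas~\ref{lem:rej1} and~\ref{lem:rej2}.

Let $\Psi=\E[\sum_Bw(B)X_B]$. This is finite, because the algorithm has finitely many possible executions on a fixed instance. When a batch starts, it is determined by the history, and \textsc{Serve} uses fresh random bits. So Lemma~\ref{lem:overrun} applies conditionally on that history. We sum over the batches, which are disjoint, and then use \eqref{eq:red2}:
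\[
\Psi\le C\delta\,\E\Bigl[\sum_Bw(B)\theta_B\Bigr]+C\eps^{-66}\delta^{-13}\sum_jw_jF_j^*\le\frac\Psi2+O(\eps^{-131})\sum_jw_jF_j^* .
\]
By \eqref{eq:red1} with $g(x)=x$,
\[
\E\Bigl[\sum_jw_jF_j\Bigr]\le32\,\eps^{-11}\Psi=O(\eps^{-142})\sum_jw_jF_j^* .
\]

There are at most as many stages as jobs, and each has at most $N$ steps. \textsc{Fast} has $n$ rounds. Level $k$ of \textsc{Safe} makes $O(2^k/\eps)$ draws and is reached with probability at most $32^{-(k-1)}$. Hence the expected number of operations is polynomial in $1/\eps$ and in the numbers of jobs and machines.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}

\begin{proof}
The stages can be run in any regular environment, by its first condition. Use the following batch procedure. Among the sets $B'\subseteq B$ with $w(B\setminus B')\le\eps w(B)$, choose one that minimizes $\mathrm{mk}(B')$. Reject $B\setminus B'$ and run a shortest schedule of $B'$. By Lemma~\ref{lem:rej1}, the algorithm is $7\eps$-rejecting.

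Let $f_B$ be the $\eps$-quantile of $(F_j^*)_{j\in B}$. The jobs with $F_j^*\le f_B$ form a candidate for $B'$. By the second condition of regularity, their makespan is at most $\theta_B+f_B$. Hence $X_B\le f_B$. Moreover,
\[
w(B)\,g(\eps f_B)\le\eps w(B)\,g(f_B)\le\sum_{j\in B}w_j\,g(F_j^*),
\]
since either $f_B=0$ or the jobs with $F_j^*\ge f_B$ weigh more than $\eps w(B)$. Set $\kappa=32\eps^{-12}$ and apply \eqref{eq:red1} to $x\mapsto g(x/\kappa)$:
\[
\sum_jw_j\,g(F_j/\kappa)\le\sum_Bw(B)\,g(\eps f_B)\le\sum_jw_j\,g(F_j^*).
\]
The choices $g(x)=x^k$ and $g(x)=(x-\max_jF_j^*)^+$ give the last assertion.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:lb}}

\begin{proof}
Run a deterministic algorithm on $n$ unit jobs released at time $0$. Let $j$ be the first job that it runs for a positive time, and let $h>0$ be less than the length of that run. Now give $j$ size $sh$ and every other job size $h/n^2$. The algorithm sees no difference until $j$ has run for time $h$, so no job completes before time $h$. It must complete at least $(1-\eps)n$ jobs, so its cost is at least $(1-\eps)nh$. Running $j$ last at unit speed costs at most $(1+s)h$.

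For the second bound, release $n=\lceil1/\eps\rceil-1$ jobs at time $0$, so that none may be rejected. A uniformly random job has size $1$ and the others have size $1/n^2$. The optimum is at most $2$. For any fixed random bits, the position of the long job in the algorithm's order is uniform. So the expected cost is at least $(n+1)/2\ge1/(2\eps)$, and this bound holds for some fixed choice of the long job.
\end{proof}

\end{document}
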